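\documentclass[11pt,a4paper,reqno]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\feas}{Feas}
\DeclareMathOperator{\opt}{Opt}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\lpopt}{\opt_{\mathrm{LP}}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The power of Sherali-Adams relaxations\\ for general-valued CSPs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thapper and \v{Z}ivn\'y proved that a finite valued constraint language is
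solved exactly by some constant level of the Sherali-Adams hierarchy if, and
only if, it is solved by the relaxation SA$(2,3)$, and that this happens if,
and only if, its support clone satisfies the bounded width condition. We give a
short proof of this theorem in full generality.

The main simplification is in the lower bound. The original argument builds a
gap instance for linear equations on a torus and carries it to the given
language through six kinds of reductions. We use no reductions. We write down
one instance over the given language, indexed by flows in a complete graph, and
apply Farkas' lemma to it once. Apart from Farkas' lemma, we import only the two
halves of the bounded width theorem for decision CSPs, on which the original
proof also rests.
\end{abstract}

\section{Introduction}

Linear programming relaxations are a basic tool for discrete optimisation. The
hierarchy of Sherali and Adams~\cite{SA90} organises them by locality: a
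solution at level $k$ consists of probability distributions on the assignments
to sets of $k$ variables, and these distributions must agree where the sets
overlap. Each fixed level can be solved in polynomial time, so it is natural to
ask for which problems some fixed level always returns the true optimum.

This question has a complete answer for \emph{valued constraint satisfaction
problems} (VCSPs). Here one minimises a sum of cost functions taken from a
fixed finite set $\Gamma$, the \emph{language}. Costs are rational or infinite,
so the framework covers decision problems, pure optimisation problems, and
mixtures of the two. For decision problems, the languages solved by local
consistency methods are described by an algebraic property, the \emph{bounded
width condition} (BWC)~\cite{BK14,Bul09,Bar16}. Thapper and
\v{Z}ivn\'y~\cite{TZ17} showed that the same property, imposed on the
\emph{support clone} $\supp(\Gamma)$, describes the valued languages solved by
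the Sherali-Adams hierarchy, and that the relaxation SA$(2,3)$ then suffices.

\subsection*{Contributions}

We give a new proof of this result, which is stated as Theorem~\ref{thm:main}.

Most of the work in~\cite{TZ17} goes into the necessity of the BWC. It is first
shown there that bounded Sherali-Adams level is preserved by expressibility, by
adding equality, by interpretations, by adding optimality relations, by adding
feasibility relations, and by passing to a core with constants. These
reductions lead from $\Gamma$ to linear equations in three variables. A gap
instance for such equations is then constructed on a torus, and is analysed by
counting extensions of partial solutions on regions without holes.

Section~\ref{sec:nec} replaces all of this by one construction, based on two
observations. First, we let a linear equation supply the \emph{index set of an
operation}, instead of simulating it by constraints. The length of the equation
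then has no effect on the arity of any constraint. We can therefore use flow
equations on a complete graph, where a violated equation can be moved to any
other vertex by changing one edge, and local consistency is immediate. Second,
the resulting local distributions are uniform on the solutions of each
equation. The value of the relaxation is therefore made up of exactly the
averages that occur in the definition of a fractional polymorphism. If the
relaxation is exact, then Farkas' lemma produces operations in $\supp(\Gamma)$
that satisfy a system of identities, and these identities cannot hold for
affine operations. Finite and infinite costs are handled together.

The sufficiency proof in Section~\ref{sec:suff} keeps the central idea
of~\cite[Lemma~4.1]{TZ17}, namely to apply fractional polymorphisms to an
optimal solution of the relaxation. We shorten it by dispensing with the dual
program and with cores of valued languages.

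No result of~\cite{TZ17} is used. We rely on Farkas' lemma and on
Theorems~\ref{thm:width} and~\ref{thm:affine}. These two theorems concern
idempotent clones and involve neither costs nor linear programs. We do not
reprove them; both are also imported in~\cite{TZ17}, the second in the language
of interpretations.

\subsection*{Related work}

Thapper and \v{Z}ivn\'y later strengthened their lower bound to linear levels
of the Lasserre hierarchy~\cite{TZ18}; for decision CSPs see also Atserias and
Ochremiak~\cite{AO19}. Both papers proceed by reductions from linear equations.
Barto, Hadek, and Zhuk~\cite{BHZ26} characterise solvability of (promise)
decision CSPs by the Sherali-Adams hierarchy through minion homomorphisms. We
are not aware of an earlier proof of Theorem~\ref{thm:main} that avoids
reductions between languages.

The ingredients of our construction have well-known sources. The flow equations
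are those of Tseitin~\cite{Tse68}, and moving the violated equation is familiar
from Cai, F\"urer, and Immerman~\cite{CFI92}. Instances whose assignments are
operations go back to~\cite{JCG97}. They are glued along identities
in~\cite{BBKO21} and, for valued problems, in~\cite{BBKVZ24}. Identities have
been extracted from locally consistent instances of decision problems in, for
example,~\cite{KKVW15,AD22}. Our use of Farkas' lemma is modelled on the
characterisation of the basic linear programming relaxation~\cite{KTZ15}. What
we add is the choice of an instance for which these ideas give the lower bound
directly.

\section{Preliminaries}

\subsection{Valued CSPs}

We write $[n]=\{1,\dots,n\}$ and fix a finite non-empty domain $D$. A
\emph{weighted relation} of arity $r\geq1$ is a function $\phi\colon
D^r\to\mathbb{Q}\cup\{\infty\}$, and $\feas(\phi)$ is the set of tuples on which
it is finite. A \emph{valued constraint language} $\Gamma$ is a set of weighted
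relations. An instance $I$ of $\VCSP(\Gamma)$ has a finite set $V$ of variables
and an objective function $\sum_{i=1}^q\phi_i(\tup{x}_i)$, where
$\phi_i\in\Gamma$ and $\tup{x}_i$ is a tuple of variables of the appropriate
length. The summands are called \emph{constraints} and may be repeated. The set
of variables in $\tup{x}_i$ is denoted by $X_i$. The value of an assignment
$\alpha\colon V\to D$ is $\val(\alpha)=\sum_i\phi_i(\alpha(\tup{x}_i))$, and
$\opt(I)$ is the least such value, possibly $\infty$.

\subsection{Fractional Polymorphisms}

An $m$-ary \emph{operation} is a map $f\colon D^m\to D$. Operations act on
tuples and on assignments coordinatewise, and a set closed under this action is
\emph{invariant}. The arguments of an operation may be indexed by any non-empty
finite set $L$, in which case its inputs are the maps $t\colon L\to D$. A
\emph{clone} is a set of operations that contains the projections and is closed
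under composition. An operation is \emph{idempotent} if $f(x,\dots,x)=x$ for all
$x$, and a clone is idempotent if all its members are. For a probability
distribution $\omega$ on a finite set, $\supp(\omega)$ is the set of points of
positive probability; expectations are taken over this set.

\begin{definition}
A probability distribution $\omega$ on the $m$-ary operations is a
\emph{fractional polymorphism} of $\Gamma$ if, for all $\phi\in\Gamma$ and
$\tup{y}_1,\dots,\tup{y}_m\in\feas(\phi)$,
\begin{equation}\label{eq:fpol}
\E_{f\sim\omega}\phi(f(\tup{y}_1,\dots,\tup{y}_m))\ \leq\
\frac1m\sum_{j=1}^m\phi(\tup{y}_j).
\end{equation}
The union of the supports of all fractional polymorphisms of $\Gamma$ is
denoted by $\supp(\Gamma)$.
\end{definition}

Since the right-hand side of~\eqref{eq:fpol} is finite, $\feas(\phi)$ is
invariant under $\supp(\Gamma)$. The next fact is standard (see,
e.g.,~\cite{KO15,TZ17}).

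\begin{lemma}\label{lem:clone}
$\supp(\Gamma)$ is a clone.
\end{lemma}

\begin{proof}
The uniform distribution on the $m$-ary projections satisfies~\eqref{eq:fpol}.
Draw an $m$-ary $f$ and $n$-ary $h_1,\dots,h_m$ independently, each from some
fractional polymorphism. For $\tup{y}=(\tup{y}_1,\dots,\tup{y}_n)$ with entries
in $\feas(\phi)$, two uses of~\eqref{eq:fpol} give
\[
\E\phi\bigl(f(h_1(\tup{y}),\dots,h_m(\tup{y}))\bigr)
\leq\frac1m\sum_{j=1}^m\E\phi(h_j(\tup{y}))
\leq\frac1n\sum_{i=1}^n\phi(\tup{y}_i).
\]
So the law of the composition is a fractional polymorphism. Its support contains
every composition of operations from the respective supports.
\end{proof}

\subsection{Relational Width}

\begin{definition}
An operation $f$ is a \emph{weak near-unanimity} (WNU) operation if
\[
f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y)
\]
for all $x,y$; idempotency is not required. A clone satisfies the \emph{bounded
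width condition} (BWC) if it contains a WNU operation of each arity $m\geq3$.
\end{definition}

Consider finitely many sets $X_i\subseteq V$ and non-empty relations
$R_i\subseteq D^{X_i}$. This system is \emph{$(2,3)$-minimal} if every non-empty
set of at most three variables lies in some $X_i$, and $R_i$ and $R_j$ have the
same projection onto every $W\subseteq X_i\cap X_j$ with $|W|\leq2$. A
\emph{solution} is a map $\alpha\colon V\to D$ with $\alpha|_{X_i}\in R_i$ for
all $i$.

The following are the two halves of the bounded width theorem.

\begin{theorem}[\cite{BK14,Bar16,Bul09}]\label{thm:width}
Let $\cC$ be an idempotent clone on a finite set that satisfies the BWC. Then
every $(2,3)$-minimal system of non-empty $\cC$-invariant relations has a
solution.
\end{theorem}

\begin{theorem}[{\cite[Lemma~4.5]{Zhu21}, cf.~\cite{MM08,KKVW15}}]\label{thm:affine}
Let $\cC$ be an idempotent clone on a finite set that violates the BWC. Then
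there are a $\cC$-invariant subset $S$, a non-trivial finite Abelian group $G$,
and a surjection $\eta\colon S\to G$ such that each $m$-ary $f\in\cC$ induces a
group homomorphism $\bar f\colon G^m\to G$; that is,
$\eta(f(s_1,\dots,s_m))=\bar f(\eta(s_1),\dots,\eta(s_m))$ for all
$s_1,\dots,s_m\in S$.
\end{theorem}

In~\cite{Zhu21}, the non-trivial quotient of $S$ is described by two cases.
Either all the induced operations are projections, and then any cyclic group
structure will do. Or the quotient is a group $\mathbb{Z}_p^d$ and the induced
operations preserve the relation $x_1+x_2=x_3+x_4$, and then
$\bar f(\tup{x})+\bar f(\tup{y})=\bar f(\tup{x}+\tup{y})+\bar f(\tup{0})
=\bar f(\tup{x}+\tup{y})$.

\subsection{Removing Idempotency}

A \emph{minor identity} has the form
$f(x_{i_1},\dots,x_{i_m})=f'(x_{j_1},\dots,x_{j_n})$, required for all values of
the variables. A map between sets of operations \emph{preserves minor
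identities} if it keeps arities and each minor identity satisfied by $f,f'$ is
satisfied by their images. The standard passage to an idempotent clone
(cf.~\cite{BOP18}) extends the two theorems above to all clones.

\begin{proposition}\label{prop:bw}
Let $\cC$ be any clone on $D$.
\begin{enumerate}[(a)]
\item If $\cC$ satisfies the BWC, then every $(2,3)$-minimal system of
non-empty $\cC$-invariant relations has a solution.
\item Otherwise, there are a non-trivial finite Abelian group $G$ and a map
$f\mapsto\bar f$ that preserves minor identities and sends each $m$-ary
$f\in\cC$ to an idempotent group homomorphism $G^m\to G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a unary $e\in\cC$ whose image $B$ is as small as possible. Replacing $e$
by a power, we may assume that $e$ is the identity on $B$. Let $\cC^\circ$
consist of the restrictions to $B$ of those members of $\cC$ that preserve $B$
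and are idempotent on it. This is an idempotent clone on $B$.

For $f\in\cC$, let $d(x)=e(f(x,\dots,x))$. The image $d(B)$ of $d\circ e\in\cC$
lies in $B$, so it equals $B$. Thus $d|_B$ is a permutation, and its inverse is
one of its powers. Hence $f^\circ=(d|_B)^{-1}\circ e\circ f|_B$ belongs to
$\cC^\circ$. Two operations related by a minor identity have the same $d$, so
$f\mapsto f^\circ$ preserves minor identities.

(a) The WNU identities are minor identities, so $\cC^\circ$ satisfies the BWC.
Replace each $R_i$ by $\{e\circ\sigma:\sigma\in R_i\}=R_i\cap B^{X_i}$. The first
expression shows that the new system is $(2,3)$-minimal with non-empty
relations, and the second that it is $\cC^\circ$-invariant.
Theorem~\ref{thm:width} gives a solution, which also solves the original system.

(b) If $f\in\cC$ restricts to a WNU operation on $B$, then
$f(e(x_1),\dots,e(x_m))$ is a WNU operation in $\cC$. So $\cC^\circ$ violates the
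BWC. Compose $f\mapsto f^\circ$ with the map given by Theorem~\ref{thm:affine}.
The latter preserves idempotency and minor identities, as $\eta$ is surjective.
\end{proof}

\section{The Power of Sherali-Adams Relaxations}

\subsection{Valued Relational Width}

We use the relaxations of~\cite{TZ17}. Let $1\leq k\leq\ell$, and let $I$ be an
instance. Add \emph{null constraints}, whose cost is identically zero, so that
each non-empty set of at most $\ell$ variables occurs as some $X_i$. A feasible
solution $\lambda$ to the \emph{SA$(k,\ell)$-relaxation} of $I$ gives, for every
constraint $i$, a probability distribution $\lambda_i$ on $D^{X_i}$ such that
\begin{enumerate}[(S1)]
\item $\sigma(\tup{x}_i)\in\feas(\phi_i)$ for all $\sigma\in\supp(\lambda_i)$; and
\item $\lambda_j$ is the marginal of $\lambda_i$ on $X_j$ whenever
$X_j\subseteq X_i$ and $|X_j|\leq k$.
\end{enumerate}
The relaxation is the linear program that minimises
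$\val(\lambda)=\sum_i\E_{\sigma\sim\lambda_i}\phi_i(\sigma(\tup{x}_i))$. Its
optimum is denoted by $\lpopt(I)$, and is $\infty$ if there is no feasible
solution. An assignment $\alpha$ of finite value gives a feasible solution
$\delta^\alpha$ of the same value, with $\delta^\alpha_i$ concentrated on
$\alpha|_{X_i}$. Hence $\lpopt(I)\leq\opt(I)$.

\begin{definition}
A language $\Gamma$ has \emph{valued relational width $(k,\ell)$} if the
SA$(k,\ell)$-relaxation satisfies $\lpopt(I)=\opt(I)$ for all instances $I$ of
$\VCSP(\Gamma)$. It has \emph{bounded valued relational width} if it has valued
relational width $(k,k)$ for some $k$.
\end{definition}

\subsection{A Characterisation of Bounded Valued Relational Width}

\begin{theorem}[Thapper and \v{Z}ivn\'y~\cite{TZ17}]\label{thm:main}
For a finite valued constraint language $\Gamma$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma$ has bounded valued relational width;
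\item $\Gamma$ has valued relational width $(2,3)$;
\item $\supp(\Gamma)$ satisfies the BWC.
\end{enumerate}
\end{theorem}

Since SA$(3,3)$ only adds conditions to SA$(2,3)$, (ii) implies (i). The theorem
therefore follows from the next two statements, which are proved in
Sections~\ref{sec:suff} and~\ref{sec:nec}. Neither assumes that $\Gamma$ is a
core or contains constants.

\begin{theorem}\label{thm:suff}
If $\supp(\Gamma)$ satisfies the BWC, then $\Gamma$ has valued relational width
$(2,3)$.
\end{theorem}

\begin{theorem}\label{thm:nec}
If $\Gamma$ is finite and has valued relational width $(k,\ell)$ for some
$k\leq\ell$, then $\supp(\Gamma)$ satisfies the BWC.
\end{theorem}

\section{Sufficiency: Proof of Theorem~\ref{thm:suff}}
\label{sec:suff}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $I$ be an instance of $\VCSP(\Gamma)$. We must show that
$\opt(I)\leq\lpopt(I)$ for SA$(2,3)$, so we may assume that the relaxation is
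feasible. Choose an optimal solution $\lambda$ with as many non-zero coordinates
as possible, and let $R_i=\supp(\lambda_i)$. The average of two optimal solutions
is optimal, so every optimal solution $\mu$ has $\supp(\mu_i)\subseteq R_i$ for
all $i$.

We claim that each $R_i$ is invariant under $\supp(\Gamma)$. Let $\omega$ be an
$m$-ary fractional polymorphism. Let $\mu_i$ be the law of
$f(\sigma_1,\dots,\sigma_m)$, where $f\sim\omega$ and
$\sigma_1,\dots,\sigma_m\sim\lambda_i$ are independent. Applying $f$ commutes
with restricting to a subset of the variables, so $\mu$ inherits (S2) from
$\lambda$. By~\eqref{eq:fpol}, which holds trivially for null constraints, $\mu$
satisfies (S1) and $\val(\mu)\leq\val(\lambda)$. So $\mu$ is optimal, and
$\supp(\mu_i)\subseteq R_i$. This says that $R_i$ is invariant under
$\supp(\omega)$, and proves the claim.

Every non-empty set $W$ of at most three variables equals some $X_j$. If
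$|W|\leq2$ and $W\subseteq X_i$, then by (S2) the projection of $R_i$ onto $W$ is
$R_j$. So the relations $R_i$ form a $(2,3)$-minimal system. By
Lemma~\ref{lem:clone} and Proposition~\ref{prop:bw}(a), it has a solution
$\alpha$, and $\val(\alpha)$ is finite by (S1).

Since $\lambda_i(\alpha|_{X_i})>0$ for all $i$, the vector
$(1+\varepsilon)\lambda-\varepsilon\delta^\alpha$ is non-negative for small
$\varepsilon>0$. As an affine combination of feasible solutions, it is then
feasible. Its value $(1+\varepsilon)\val(\lambda)-\varepsilon\val(\alpha)$ is
therefore at least $\val(\lambda)$. Hence
$\opt(I)\leq\val(\alpha)\leq\val(\lambda)=\lpopt(I)$.
\end{proof}

\section{Necessity: Proof of Theorem~\ref{thm:nec}}
\label{sec:nec}

Let $G$ be a finite Abelian group, $g\in G$, and $N\geq4$. We call the elements
of $[N]$ \emph{vertices}. A \emph{flow} is a family $a=(a_{vw})$ of elements of
$G$, indexed by the ordered pairs of distinct vertices, with $a_{wv}=-a_{vw}$.
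Its \emph{row} at $v$ is $a_v=(a_{vw})_{w\neq v}$. Define
\[
L_v=\Bigl\{b\in G^{[N]\setminus\{v\}}:\sum_{w\neq v}b_w=g\Bigr\},
\qquad
F_u=\{\text{flows }a: a_v\in L_v\text{ for all }v\neq u\}.
\]
The entries of a flow sum to zero. So if $Ng\neq0$, then no flow has
$a_v\in L_v$ for all $v$. One exceptional vertex is enough, however, and its
position cannot be detected from the other rows.

\begin{lemma}\label{lem:flows}
Let $u$ be a vertex.
\begin{enumerate}[(a)]
\item $F_u$ is non-empty. If $a$ is uniform on $F_u$ and $v\neq u$, then $a_v$ is
uniform on $L_v$.
\item For $u'\neq u$, there is a bijection $F_u\to F_{u'}$ that changes no row
other than those at $u$ and $u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A member of $F_u$ is specified by choosing $a_{vw}$ freely for all $v<w$
different from $u$; the condition $a_v\in L_v$ then determines $a_{vu}$. So the
entries of $a_v$ other than $a_{vu}$ are independent and uniform, and they
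parametrise $L_v$.

(b) For $a\in F_u$, the row at $u$ sums to $g-Ng$. Add $Ng$ to $a_{uu'}$ and
subtract it from $a_{u'u}$. The result lies in $F_{u'}$, and the same rule with
$u$ and $u'$ exchanged is the inverse map.
\end{proof}

We use Farkas' lemma in the following form, which is also the minimax theorem
for matrix games (see, e.g.,~\cite{Sch86}).

\begin{lemma}\label{lem:farkas}
Let $A$ and $C$ be finite sets and $M\colon A\times C\to\mathbb{R}$. Either some
probability distribution $\mu$ on $A$ has $\E_{\alpha\sim\mu}M(\alpha,c)\leq0$
for all $c\in C$, or there are reals $z_c\geq0$ with $\sum_cz_cM(\alpha,c)>0$ for
all $\alpha\in A$.
\end{lemma}

If $A$ is empty, the second alternative holds vacuously. That alternative
consists of finitely many strict inequalities, so by perturbing and scaling we
may always take the $z_c$ to be positive integers.

The next proposition is the heart of the proof.

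\begin{proposition}\label{prop:identities}
Let $\Gamma$ be finite and of valued relational width $(k,\ell)$. Suppose that
$N-2$ is at least $\ell$ and at least every arity in $\Gamma$. Then there are
operations $f_v\colon D^{L_v}\to D$ in $\supp(\Gamma)$, for $v\in[N]$, such that
\begin{equation}\label{eq:identities}
f_v\bigl((s(b_w))_{b\in L_v}\bigr)=f_w\bigl((s(-b_v))_{b\in L_w}\bigr)
\qquad\text{for all $v\neq w$ and $s\colon G\to D$.}
\end{equation}
\end{proposition}

\begin{proof}
We build an instance whose assignments encode operations
satisfying~\eqref{eq:identities}, give a solution to its relaxation, and apply
Lemma~\ref{lem:farkas}.

\medskip\noindent\emph{Variables.}
For each vertex $v$ and each $t\colon L_v\to D$, we choose a function $[v,t]$
from the set of all flows to $D$, as follows.
\begin{itemize}
\item If $t=(s(b_w))_{b\in L_v}$ for some $w\neq v$ and $s\colon G\to D$, let
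$[v,t](a)=s(a_{vw})$.
\item Otherwise, let $[v,t](a)=t(a_v)$ when $a_v\in L_v$, and let $[v,t](a)$ be a
fixed element of $D$ when $a_v\notin L_v$.
\end{itemize}
The first case is unambiguous. Indeed, as $N\geq4$, any two coordinates of
$b\in L_v$ take all pairs of values, so $t$ determines $w$ and $s$ unless $t$ is
constant, in which case $s$ is the same constant. In both cases,
\begin{equation}\label{eq:local}
[v,t](a)\text{ depends only on $a_v$, and equals $t(a_v)$ when $a_v\in L_v$.}
\end{equation}

Let $V$ be the set of all these functions; equal functions are the same
variable. An assignment $\alpha\colon V\to D$ defines operations
$f^\alpha_v\colon D^{L_v}\to D$ by $f^\alpha_v(t)=\alpha([v,t])$. They
satisfy~\eqref{eq:identities}, because both sides are the value that $\alpha$
gives to the variable $a\mapsto s(a_{vw})=s(-a_{wv})$.

\medskip\noindent\emph{Constraints.}
Let $C$ be the finite set of all $c=(v,\phi,t_1,\dots,t_r)$, where $v$ is a
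vertex, $\phi\in\Gamma$ has arity $r$, and $t_1,\dots,t_r\colon L_v\to D$ satisfy
$(t_1(b),\dots,t_r(b))\in\feas(\phi)$ for all $b\in L_v$. With $c$ we associate
the constraint $\phi([v,t_1],\dots,[v,t_r])$. We write $c(\alpha)$ for its cost
under $\alpha$, and define a finite number $m_c$:
\[
c(\alpha)=\phi\bigl(f^\alpha_v(t_1),\dots,f^\alpha_v(t_r)\bigr),
\qquad
m_c=\frac1{|L_v|}\sum_{b\in L_v}\phi\bigl(t_1(b),\dots,t_r(b)\bigr).
\]
For positive integers $z=(z_c)_{c\in C}$, let $I_z$ be the instance of
$\VCSP(\Gamma)$ on $V$ that has $z_c$ copies of the constraint associated with
each $c$.

\medskip\noindent\emph{A solution to the relaxation.}
We claim that the SA$(k,\ell)$-relaxation of $I_z$ satisfies
\begin{equation}\label{eq:lp}
\lpopt(I_z)\leq\sum_{c\in C}z_cm_c.
\end{equation}
For each $x\in V$, fix one way of writing $x=[v,t]$ and call $v$ the \emph{home}
of $x$. Call a vertex \emph{free} for a constraint $i$, null or not, if it is not
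the home of any variable in $X_i$. As $|X_i|\leq N-2$, at least two vertices are
free for $i$. Choose a free vertex $u$, draw $a$ uniformly from $F_u$, and let
$\lambda_i$ be the law of the assignment $x\mapsto x(a)$ on $X_i$.

By~\eqref{eq:local} and Lemma~\ref{lem:flows}(b), $\lambda_i$ does not depend on
which free vertex is chosen. If $X_j\subseteq X_i$, then a vertex free for $i$ is
free for $j$, and using it for both gives (S2). Now let $i$ be a copy of the
constraint associated with $c=(v,\phi,t_1,\dots,t_r)$, and choose a free vertex
$u\neq v$. By~\eqref{eq:local}, the arguments of $\phi$ receive the values
$t_1(a_v),\dots,t_r(a_v)$, and by Lemma~\ref{lem:flows}(a), $a_v$ is uniform on
$L_v$. So (S1) holds, and the expected cost of the constraint is $m_c$. This
proves~\eqref{eq:lp}.

\medskip\noindent\emph{Applying Farkas' lemma.}
Let $A$ be the set of assignments $\alpha$ with $c(\alpha)<\infty$ for all
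$c\in C$, and apply Lemma~\ref{lem:farkas} to $M(\alpha,c)=c(\alpha)-m_c$.
Suppose that the second alternative holds, with positive integers $z_c$. In
$I_z$, the assignments in $A$ have value greater than $\sum_cz_cm_c$, and all
others have value $\infty$. By~\eqref{eq:lp}, $\lpopt(I_z)<\opt(I_z)$, contrary
to the assumption on $\Gamma$.

Hence there is a distribution $\mu$ on $A$ with
$\E_{\alpha\sim\mu}c(\alpha)\leq m_c$ for all $c\in C$. Fix $v$ and $\phi$. As
$t_1,\dots,t_r$ vary, the tuples $\tup{y}_b=(t_1(b),\dots,t_r(b))$, $b\in L_v$,
run through all $L_v$-indexed families in $\feas(\phi)$. So these inequalities
are precisely~\eqref{eq:fpol} for the law of $f^\alpha_v$, which is therefore a
fractional polymorphism of $\Gamma$. For any one $\alpha\in\supp(\mu)$, the
operations $f_v=f^\alpha_v$ thus all lie in $\supp(\Gamma)$, and they
satisfy~\eqref{eq:identities}.
\end{proof}

It remains to see that affine operations cannot satisfy these identities.

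\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose that the clone $\supp(\Gamma)$ violates the BWC. Take $G$ and
$f\mapsto\bar f$ from Proposition~\ref{prop:bw}(b), and a non-zero $g\in G$.
Choose $N\geq4$ large enough for Proposition~\ref{prop:identities} and with
$Ng\neq0$; this is possible since $Ng$ and $(N+1)g$ cannot both vanish. Let $f_v$
be the operations given by that proposition.

For each pair $v\neq w$, \eqref{eq:identities} is a minor identity in the
variables $s(\gamma)$, $\gamma\in G$. So it holds for $\bar f_v$, $\bar f_w$, and
all $s\colon G\to G$. Define
\[
a_{vw}=\bar f_v\bigl((b_w)_{b\in L_v}\bigr).
\]
Taking $s$ to be the identity map, and using that $\bar f_w$ is a homomorphism,
we get $a_{vw}=\bar f_w\bigl((-b_v)_{b\in L_w}\bigr)=-a_{wv}$. So $a$ is a flow.
Since $\bar f_v$ is an idempotent homomorphism,
\[
\sum_{w\neq v}a_{vw}
=\bar f_v\Bigl(\bigl(\textstyle\sum_{w\neq v}b_w\bigr)_{b\in L_v}\Bigr)
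=\bar f_v(g,\dots,g)=g
\]
for every $v$. Summing over $v$ gives $0=Ng$, a contradiction.
\end{proof}

\section{Conclusions}

We have derived the characterisation of Thapper and \v{Z}ivn\'y from the bounded
width theorem for decision CSPs by two short arguments. For sufficiency, an
optimal solution of largest support is a locally consistent system, and every
solution of that system is an optimal assignment. For necessity, exactness of
the relaxation on one weighted family of instances forces the
identities~\eqref{eq:identities}.

The price of using the complete graph is quantitative. The number of variables
in $I_z$ is doubly exponential in $\ell$. This is irrelevant to
Theorem~\ref{thm:main}, which concerns constant levels. It does mean that our
argument does not recover the additional bound of order $\sqrt n$ on the level
for linear equations in~\cite{TZ17}, or the linear bounds of~\cite{TZ18}.

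\end{document}
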